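# A Trace Formula for Dissipative Quantum Maps at Long Times

Claude

*Autonomous unpublished manuscript*

We prove a periodic-orbit formula for the propagator $P$ of a periodically driven and damped spin $j$. Its time dependence may be arbitrary, provided the damping distinguishes classical trajectories. For a fixed number $N$ of periods, ${\rm tr}P^N$ has a complete expansion in $\hbar=1/(j+\frac12)$, and a Gaussian integral replaces the orbit sum at bifurcations. If the classical map is hyperbolic, the expansion is uniform up to times exponentially large in $1/\hbar$. With a single mixing attractor it is uniform for all times. The spectral determinant of $P$ then has a complete expansion on the whole complex plane. We apply the results to the dissipative kicked top.

## I. Introduction

Gutzwiller's trace formula [1] and Tabor's version for maps [2] are asymptotic statements at a fixed time, whereas spectra depend on long times. For unitary hyperbolic maps of the torus, Faure extended the range to any multiple of $\log(1/\hbar)$ [3].

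Braun, Braun and Haake [4] derived a trace formula for a kicked spin with superradiance damping. Their saddle-point calculation gives the leading order at fixed $N$ without an error bound. It excludes fixed points on caustics and diverges at bifurcations. D. Braun [5,6] identified the result with the trace of the classical Frobenius–Perron operator. He pointed out that agreement at fixed $N$ gives no reason to expect agreement once $N$ grows with $j$. Numerically he found it to persist for a strong point attractor and to deteriorate for a strange one.

The rigorous work closest to this problem concerns other quantities. Nonnenmacher [7] proved convergence of quantum to classical eigenvalues for torus maps with added noise that is fixed or decreases sufficiently slowly; see also [8]. References [9,10] compare the Lindblad and Fokker–Planck evolution of states beyond the Ehrenfest time. Weak-noise corrections to classical traces were computed in [11].

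In this paper the only noise is the intrinsic quantum noise of the damping. With $J=j+\frac12$, we prove that for a hyperbolic classical map

$$
{\rm tr}P^N=\sum_{p.p.}\frac1{|\det(1-M)|}+O\!\left(\frac{\theta^N}{J}\right)+O\!\left(Ne^{-cJ}\right),\qquad N=1,2,\dots \tag{1.1}
$$

The sum runs over the fixed points of the $N$-th iterate of the classical map, and $M$ is the monodromy matrix. The constants, including $\theta<1$ and $c>0$, depend on neither $N$ nor $J$. The last term is absent if there is only one attractor and it is mixing. We also obtain all higher orders in $1/J$ with the same uniformity. For the maps of [4], the sum in (1.1) equals the one found there [5].

Several tools come from earlier work. The weighted estimate for coherences adapts the method of exponential weights in phase space [12]. Splitting a transfer operator into a triangular and a smoothing part is the idea of Baladi and Tsujii [13], who used it for noiseless classical maps. The quadratic Lyapunov form is due to Lewowicz [14].

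Section II introduces the map and reduces it to a Gaussian kernel. Section III treats the first trace, and with it every fixed $N$. Section IV proves (1.1). Section V evaluates the results for the kicked top and gives chaotic examples.

## II. The Map

### A. Classical limit and assumptions

Put $\epsilon=h^2=1/J$ and $\hat s_a=J_a/J$. Let $P$ be the propagator over one period, of length $1$, of

$$
\dot\rho=\mathcal L\rho=-iJ[\hat H,\rho]+J\sum_L\Big(\hat L\rho\hat L^\dagger-\tfrac12\hat L^\dagger\hat L\rho-\tfrac12\rho\hat L^\dagger\hat L\Big). \tag{2.1}
$$

The Hermitian $\hat H$ and the finitely many $\hat L$ are polynomials of bounded degree in the $\hat s_a$. Their coefficients are independent of $J$, periodic and piecewise continuous in time. Kicks and damping may act in turn or simultaneously.

Let $H,L$ be the same polynomials in the commuting coordinates of $x\in S^2$. The classical flow $f_t$ is generated by the vector field $v$ defined by

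$$
v\cdot\nabla u=\mathfrak a(x\times\nabla u),\qquad \mathfrak a=dH-\sum_L{\rm Im}(\bar L\,dL). \tag{2.2}
$$

The classical map is $f=f_1$. We identify vectors and covectors by the metric and put $\xi_s=(df_s)^{-T}\xi$. Two quantities measure decoherence:

$$
\Gamma_t(x,y)=\int_0^t\sum_L|L(f_sx)-L(f_sy)|^2ds,\qquad
\xi\cdot\Sigma_t(x)\xi=\int_0^t\sum_L|dL(f_sx\times\xi_s)|^2ds . \tag{2.3}
$$

Throughout we assume:

- **(D1)** $\Sigma_1(x)$ is positive definite for all $x$.
- **(D2)** If $x\ne y$, then $\Gamma_t(x,y)>0$ for some $t$.

Since $f_sx\times\xi_s=df_s(x\times\xi)/\det df_s$, condition (D1) is equivalent to $\Gamma_1(x,y)\ge c|x-y|^2$ near the diagonal. Compactness and (D2) then give an integer $N_0$ with

$$
\Gamma_{N_0}(x,y)\ge c|x-y|^2\quad\text{for all }x,y. \tag{2.4}
$$

The letters $c,C$ denote positive constants independent of $J$, and $J$ is always large.

### B. Semiclassics for the coherences

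Let $|x\rangle$ be the spin coherent states. For a real function $\varphi$ on $S^2\times S^2$ set

$$
\|\rho\|_\varphi^2=\Big(\frac J{2\pi}\Big)^2\iint|\langle x|\rho|y\rangle|^2e^{J\varphi(x,y)}\,dx\,dy .
$$

For $\varphi=0$ this is the Hilbert–Schmidt norm.

**Lemma 1.** *Let $\psi\ge0$ be smooth, fix $t$, and define $w_t$ by $w_t(f_tx,f_ty)=\psi(x,y)+\Gamma_t(x,y)$. For all sufficiently small $\kappa\ge0$, every solution of (2.1), Hermitian or not, satisfies*

$$
\|\rho(t)\|_{\kappa e^{-t}w_t}\le C\|\rho(0)\|_{\kappa\psi}.
$$

The proof is in Appendix A. With $\kappa=0$ it shows that the propagator over any bounded time interval has bounded Hilbert–Schmidt operator norm.

Under rotations, the space of matrices splits into multiplets $l=0,\dots,2j$. We identify it unitarily with the spherical harmonics of these degrees in $L^2(S^2)$ (Appendix B), and put $P=0$ on the higher harmonics. Let $\Delta=l(l+1)$, and let $\Pi$ project on $l\le J^{3/5}$. We write $A\equiv B$ if $A-B$ has trace norm $O(J^{-\infty})$ on $L^2(S^2)$.

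**Lemma 2.** $(1-\Pi)P^{N_0}\equiv0$.

*Proof.* Let $\|\rho\|_0=1$ and $\sigma=P^{N_0}\rho$, and write

$$
\sigma=\Big(\frac J{2\pi}\Big)^2\iint\langle x|\sigma|y\rangle\,|x\rangle\langle y|\,dx\,dy .
$$

By (2.4) and Lemma 1 with $\psi=0$, the region $|x-y|\ge J^{-0.45}$ contributes $O(J^{-\infty})$.

For the remaining pairs, regard $|x\rangle\langle y|$ as a product vector over $2j$ spins $\frac12$. For a unit vector $n$, the observable $K_n=[n\cdot\mathbf J,\,\cdot\,]$ is then a sum of $2j$ independent variables in $[-1,1]$. Its mean is $j\,n\cdot(x-y)=O(J^{0.55})$. By Hoeffding's inequality, $|K_n|\ge J^{3/5}/2$ has probability $O(e^{-cJ^{1/5}})$.

Average the projector on this event over $n$. By Schur's lemma the average acts on multiplet $l$ as the fraction of magnetic numbers of modulus at least $J^{3/5}/2$. This fraction is at least $1/3$ when $l>J^{3/5}$. Hence $(1-\Pi)|x\rangle\langle y|=O(J^{-\infty})$. Since $P$ has rank at most $4J^2$, the bound holds in trace norm too. ∎

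### C. Semiclassics for the propagator

Extend $\mathcal L$ by zero to $l>2j$. Appendix B proves the following expansion.

**Lemma 3.** *There are differential operators $D_n(t)$ of order at most $n+1$ such that, for every $m$,*

$$
\Big\|\Big(\mathcal L-\sum_{n\le m}\epsilon^nD_n\Big)u\Big\|_{L^2}\le C_m\epsilon^{m+1}\|u\|_{H^{m+2}} .
$$

*Here $D_0u=-{\rm div}(vu)$, and $D_1$ has principal symbol $-\frac12\sum_L|dL(x\times\xi)|^2$.*

Let $\mathcal F_t$ be the Frobenius–Perron operator of $f_t$, so that $\partial_t\mathcal F_t=D_0\mathcal F_t$. Fix a small $\delta>0$. Call a kernel $A(x,y)$ *admissible* if it vanishes for $|x-y|\ge\delta$ and has, in area-preserving charts, the form

$$
A(x,y)=h^{-2}\mathcal A\Big(x,\frac{x-y}h,h\Big) \tag{2.5}
$$

with the following properties:

- $\mathcal A(x,w,h)$ is smooth for $h\in[-1,1]$ and decays rapidly in $w$, with all its derivatives.
- $\mathcal A(x,-w,-h)=\mathcal A(x,w,h)$.
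- $\mathcal A(x,\cdot,0)$ is the normalized centered Gaussian of covariance $\Sigma_1(x)$. Each Taylor coefficient in $h$ is this Gaussian times a polynomial in $w$.

A change of chart $\chi$ replaces $w$ by $\int_0^1d\chi(x-shw)w\,ds$ and preserves these properties.

**Proposition 4.** *There is an admissible $A$ such that $G=\mathcal F_1A$ satisfies $(P-G)\Pi\equiv0$.*

*Proof.* Put $\tilde D_n=\mathcal F_t^{-1}D_n\mathcal F_t$ and $Q_t(x,\xi)=\frac12\xi\cdot\Sigma_t(x)\xi$. The principal symbol of $\tilde D_1$ is $-\partial_tQ_t$. Take a partition of unity $\chi_i$ subordinate to the charts, and cutoffs $\tilde\chi_i$ equal to $1$ near ${\rm supp}\chi_i$. We solve $\partial_tA_t=\sum_{n\ge1}\epsilon^n\tilde D_nA_t$ with the ansatz

$$
A_tu(x)=\sum_i\int e^{ix\cdot\xi-Q_t(x,h\xi)}\,p^{(i)}(t,x,h\xi)\,\widehat{\chi_iu}(\xi)\,\frac{d\xi}{(2\pi)^2},\qquad p^{(i)}|_{t=0}=\tilde\chi_i .
$$

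With $\eta=h\xi$, the equation for each amplitude is

$$
\partial_tp=\Big(\partial_tQ_t+\sum_{n\ge1}h^{2n}\tilde D_n\big(x,\partial_x+i\eta/h-\partial_xQ_t\big)\Big)p=\sum_{r\ge1}h^rR_r\,p .
$$

Indeed, a term of $\tilde D_n$ with $a$ factors $\eta/h$ has order $r=2n-a\ge n-1$. The only term with $r=0$ cancels $\partial_tQ_t$. In $\eta$, such a term has degree at most $a+2(n+1-a)=r+2\le3r$ and parity $(-1)^r$.

Hence $p=\sum h^rp_r$, with $p_0=\tilde\chi_i$ and $p_r=\int_0^t\sum_{s\ge1}R_sp_{r-s}\,dt'$. Each $p_r$ is a polynomial in $\eta$ of degree at most $3r$ and parity $(-1)^r$.

Now keep only $n\le m$ and $r<m$, and let $u=\Pi u$ have norm one. Then $\|\chi_iu\|_{H^s}\le C_sJ^{3s/5}$ for all $s\geq0$, and therefore

$$
h^r\int(1+|h\xi|)^{3r}|\widehat{\chi_iu}|\,d\xi\le CJ^{6/5-r/5}.
$$

Since $Q_t\ge0$, this bounds the residual of the amplitude equation, which is a finite sum of terms with $r\ge m$.

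Each $x$-derivative of the integrand costs at most $C(1+|\xi|+\epsilon|\xi|^2)$. So $\|\mathcal F_tA_tu\|_{H^{m+2}}\le CJ^{3(m+2)/5+6/5}$, and the error from Lemma 3 is $O(J^{7/5-2m/5})$. Duhamel's formula gives

$$
\|(P-\mathcal F_1A_1)\Pi\|\le C_mJ^{2-m/5}.
$$

By (D1), the Fourier transform of $e^{-Q_1}p_r$ is the stated Gaussian times a polynomial of parity $(-1)^r$. Sum these terms over $r$ by Borel's lemma, using even cutoffs in $h$. Then cut off the kernel to $|x-y|<\delta$, which changes it by $O(J^{-\infty})$. The result is admissible. Since $m$ is arbitrary and $\Pi$ has rank $O(J^{6/5})$, the claim follows. ∎

Schur's test applied to (2.5) gives, for integers $s\ge0$,

$$
\|(1+\Delta)^sG\|+\|G(1+\Delta)^s\|\le C_sJ^s . \tag{2.6}
$$

As $\Delta\ge J^{6/5}$ on the range of $1-\Pi$, it follows that $G(1-\Pi)\equiv(1-\Pi)G\equiv0$.

Put $P_>=P(1-\Pi)$. Then $P\equiv G+P_>$ and $P_>G\equiv0$. Consequently, for bounded $z$,

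$$
1-zP\equiv(1-zP_>)(1-zG). \tag{2.7}
$$

The same relations and Lemma 2 give $P_>^{N_0+1}\equiv P_>P^{N_0}\equiv0$. Thus the at most $4J^2$ nonzero eigenvalues of $P_>$ are $O(J^{-\infty})$. Therefore $\det(1-zP_>)=1+O(J^{-\infty})$, and $(1-zP_>)^{-1}$ is bounded. With (2.7) we obtain:

**Corollary 5.** *On any compact set of $z$ on which $\|(1-zG)^{-1}\|\le J^C$,*

$$
\det(1-zP)=\det(1-zG)\big(1+O(J^{-\infty})\big),\qquad\|(1-zP)^{-1}\|\le J^{C'} .
$$

The hypothesis holds on a small fixed disc about $0$. Cauchy's estimates for the logarithm of the ratio of the determinants then give, for each fixed $N$,

$$
{\rm tr}P^N={\rm tr}\,G^N+O(J^{-\infty}). \tag{2.8}
$$

## III. Semiclassical evaluation of the first trace

The map $P^N$ satisfies the same assumptions as $P$, with a longer period. A result for the first trace therefore covers every fixed $N$.

**Theorem 1.** *Assume (D1) and (D2), and fix $N$.*

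*(a) If $\det(1-M)\neq0$ at every fixed point of $f^N$, there is a complete asymptotic expansion*

$$
{\rm tr}P^N\sim\sum_{n\ge0}t_n(N)J^{-n},\qquad t_0(N)=\sum_{p.p.}\frac1{|\det(1-M)|}. \tag{3.1}
$$

*(b) Without any condition on the fixed points, put $y=\exp_x^{-1}f^N(x)$ and*

$$
I_N=\frac J{2\pi}\int_{|f^Nx-x|<\delta}\frac{\exp\big(-\frac J2\,y\cdot\Sigma_N(x)^{-1}y\big)}{\sqrt{\det\Sigma_N(x)}}\,dx . \tag{3.2}
$$

*Then $|{\rm tr}P^N-I_N|\le C(J^{-a}I_N+J^{-m})$ for every $a<\frac12$ and every $m$.*

*Proof.* Take $N=1$. By (2.8) we have to evaluate ${\rm tr}\,G=\int A(x,f(x))\,dx$. Regions away from the fixed points contribute $O(J^{-\infty})$.

Near a nondegenerate fixed point, solve $x-f(x)=hw$ for $x=x(hw)$. With a smooth cutoff in $hw$ understood, the contribution is

$$
\int\frac{\mathcal A(x(hw),w,h)}{|\det(1-df(x(hw)))|}\,dw .
$$

This is a smooth even function of $h$, equal to $|\det(1-M)|^{-1}$ at $h=0$. That proves (a).

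For (b), put $w=(x-f(x))/h$ and expand $\mathcal A$ in $h$ to a high order. On $|w|\le K\sqrt{\log J}$ the expansion gives $\mathcal A(x,w,0)(1+O(J^{-a}))+O(J^{-m-1})$. Replacing $w$ by $-y/h=w+O(h|w|^2)$ makes a relative error of the same size. Outside this region both integrands are $O(J^{-m})$ once $K$ is large. ∎

The constants in (b) involve only bounds on the coefficients of (2.1) and the lower bounds in (D1) and (2.4). They are therefore uniform in compact families on which (D1) and (D2) hold, including families that cross bifurcations. Caustics and the poles of the sphere need no separate treatment.

## IV. Higher traces

A point is *chain recurrent* if it lies on closed pseudo-orbits with arbitrarily small jumps. We now also assume:

- **(H)** The chain recurrent set $\mathcal R$ of $f$ is hyperbolic.

This is equivalent to Axiom A without cycles, and it is open in the $C^1$ topology [15].

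We use the following classical results. The set $\mathcal R$ is a finite union of basic sets, each made of finitely many cyclically permuted mixing components [16]. The pressure of $-\log|\det df|_{E^u}|$ is zero on attractors and negative on the other basic sets [16, Ch. 4]. For a Hölder weight on a mixing component, the weighted sum over points of period $N$ is $e^{N\cdot{\rm pressure}}(1+O(\theta_0^N))$ for some $\theta_0<1$ [17].

Hyperbolicity gives $|\det(1-M)|=|\det M|_{E^u}|\,(1+O(\theta_0^N))$, after increasing $\theta_0<1$ if necessary. If the attractors have $q_1,q_2,\dots$ mixing components, it follows that

$$
t_0(N)=\sum_{i:\ q_i|N}q_i+O(\theta_0^N). \tag{4.1}
$$

Put $r=\sum q_i$, and let $q$ be the least common multiple of the $q_i$.

**Theorem 2.** *Assume (D1), (D2) and (H).*

*(a) There are entire functions $d_n$ such that, uniformly on compact subsets of $\mathbb C$,*

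$$
\det(1-zP)\sim\sum_{n\ge0}d_n(z)J^{-n}.
$$

*For small $z$, the leading term is $d_0(z)=\exp\big(-\sum_Nt_0(N)z^N/N\big)$.*

*(b) There are $\theta<1$ and $c>0$ such that, for every $m\ge1$, all large $J$ and **all** $N\ge1$,*

$$
\Big|{\rm tr}P^N-\sum_{n<m}t_n(N)J^{-n}\Big|\le C_m\theta^NJ^{-m}+Ne^{-cJ}. \tag{4.2}
$$

*Moreover $|t_n(N)|\le C_n\theta^N$ for $n\ge1$. If $r=1$, the term $Ne^{-cJ}$ can be omitted.*

### A. The spectral determinant

In this subsection $\epsilon\in[0,1]$ is a continuous parameter of $G$, with $G=\mathcal F_1$ at $\epsilon=0$. We show that $\det(1-zG)$ extends smoothly to $\epsilon=0$, and we bound the resolvent.

**A Lyapunov form.** Over $\mathcal R$, split $\xi=\xi_++\xi_-$ into the parts expanded and contracted by $(df)^{-T}$. In an adapted norm put $\mathcal Q=|\xi_+|^2-|\xi_-|^2$, and extend this quadratic form continuously to the sphere. On a neighborhood $V$ of $\mathcal R$,

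$$
\mathcal Q(fx,\xi)-\mathcal Q(x,df^T\xi)\ge c|\xi|^2 . \tag{4.3}
$$

Fix a smaller neighborhood $V'$ with $\overline{V'}\subset V$.

**A matrix for $G$.** Fix a finite area-preserving atlas with images in $(-\pi,\pi)^2$. Choose finitely many smooth real $\vartheta_i$ with $\sum\vartheta_i^2=1$. Their supports, called patches, have diameter at most $\delta$, and each lies well inside an assigned chart. For $\mu=(i,\nu)$ with $\nu\in\mathbb Z^2$, put

$$
e_\mu=\frac1{2\pi}\vartheta_i\,e^{i\nu\cdot x},\qquad\langle\mu\rangle=1+|\nu| .
$$

The map $u\mapsto(\langle e_\mu,u\rangle)$ is an isometry into $\ell^2$. For $\epsilon>0$, the matrix $g_{\mu\mu'}=\langle e_\mu,Ge_{\mu'}\rangle$ thus has the same determinant as $G$, and a bound on its resolvent bounds that of $G$.

A path of nonzero entries of $g$ gives a pseudo-orbit with jumps $O(\delta)$. For small $\delta$, all closed pseudo-orbits of this kind lie in $V'$, by compactness and the definition of $\mathcal R$. So a patch disjoint from $V'$ occurs in no closed path, and at most once in any path.

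Let $g_0$ be $g$ with the rows and columns of these patches set to zero. Then $\det(1-zg)=\det(1-zg_0)$. In addition,

$$
(1-zg)^{-1}=\sum_{n\le n_1}(1-zg_0)^{-1}\big[z(g-g_0)(1-zg_0)^{-1}\big]^n, \tag{4.4}
$$

where $n_1$ is twice the number of patches.

**Regular transitions.** By (2.5), $Ae_{\mu'}=e^{i\nu'\cdot x}b$, where

$$
b=\frac1{2\pi}\int\mathcal A(x,w,h)\,\vartheta_{i'}(x-hw)\,e^{-ih\nu'\cdot w}\,dw .
$$

This is smooth and even in $h$, hence smooth in $\epsilon$. It satisfies $|\partial_x^\gamma\partial_\epsilon^nb|\le C\langle\mu'\rangle^{2n}$. Since $g_{\mu\mu'}=\int\overline{e_\mu(fx)}\,e^{i\nu'\cdot x}b\,dx$, we have $|\partial_\epsilon^ng_{\mu\mu'}|\le C\langle\mu'\rangle^{2n}$.

Call a transition $\mu'\to\mu$ between retained patches *regular* if

$$
|\nu'-df(x)^T\nu|<\delta(|\nu|+|\nu'|)
$$

for some $x$ within distance $\delta$ of patch $i'$ such that $f(x)$ lies in patch $i$. Write $g_0=B+Z$, where $B$ contains the regular entries. For all other entries, integration by parts gives

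$$
|\partial_\epsilon^nZ_{\mu\mu'}|\le C_{n,m}(\langle\mu\rangle\langle\mu'\rangle)^{-m}\quad\text{for all }n,m. \tag{4.5}
$$

In particular, $\|B\|\le\|g_0\|+\|Z\|$ is bounded uniformly in $\epsilon$.

Put $\mathcal Q_\mu=\mathcal Q(x_i,\nu)$, with $x_i$ a fixed point of patch $i$. For small $\delta$, a regular transition has $\nu,\nu'\neq0$ of comparable size. By (4.3) and uniform continuity,

$$
\mathcal Q_\mu-\mathcal Q_{\mu'}\ge c(|\nu|^2+|\nu'|^2).
$$

Since $|\mathcal Q_\mu|\le C|\nu|^2$, each regular step increases ${\rm arsinh}\,\mathcal Q_\mu$ by at least a fixed positive amount. This has three consequences:

1. No regular path is closed.
2. A regular path from $\mu'$ to $\mu$ has length at most $C\log(2\langle\mu\rangle\langle\mu'\rangle)$.
3. All frequencies on such a path are at most $\Lambda=C\langle\mu\rangle\langle\mu'\rangle$.

**Removing the triangular part.** By property 2, each entry of $Y(z)=\sum_{p\ge0}z^pB^p$ is a polynomial in $z$. By property 3, this entry is unchanged if $B$ is truncated to frequencies at most $\Lambda$.

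The truncated matrix has bounded norm, and its $n$-th $\epsilon$-derivative has norm at most $C_n\Lambda^{2n+2}$. An $n$-th derivative of its $p$-th power consists of $p^n$ terms, each with at most $n$ differentiated factors. Since $p=O(\log\Lambda)$, for all $R$ and $n$ there is an $s$ such that

$$
|\partial_\epsilon^{n'}Y_{\mu\mu'}(z)|\le C(\langle\mu\rangle\langle\mu'\rangle)^s,\qquad|z|\le R,\quad n'\le n,\quad\epsilon\in[0,1]. \tag{4.6}
$$

Let $W={\rm diag}\,\langle\mu\rangle^{s+3}$ and $K=zWZYW^{-1}$. By (4.5) and (4.6), the entries of $K$ and of its first $n$ derivatives in $\epsilon$ have a summable majorant. Thus $K$ is of trace class, holomorphic in $z$ and $C^n$ in $\epsilon$. The same regularity holds for

$$
d(\epsilon,z)=\det(1-K).
$$

This determinant does not depend on $s$, because principal minors do not.

For $\epsilon>0$ the matrix $B$ is of trace class. Property 1 gives ${\rm tr}B^p=0$, hence $\det(1-zB)=1$. For small $z$ we have $1-zg_0=(1-zZY)(1-zB)$. By analytic continuation,

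$$
\det(1-zG)=d(\epsilon,z),\qquad(1-zg_0)^{-1}=YW^{-1}(1-K)^{-1}W . \tag{4.7}
$$

As $R$ and $n$ are arbitrary, $d$ is entire in $z$ and smooth on $0\le\epsilon\le1$. Equation (2.8) and Theorem 1 identify the Taylor coefficients of $\log d(0,z)$. They show that $d(0,z)=d_0(z)$.

**The resolvent.** On a compact set without zeros of $d_0$, the inverse $(1-K)^{-1}$ is uniformly bounded for small $\epsilon$. By (4.6) and (4.7), so is $W^{-1}(1-zg_0)^{-1}W^{-1}$. Equation (2.6) gives $\|Wg_0\|+\|g_0W\|\le J^C$. The identity

$$
(1-zg_0)^{-1}=1+zg_0+z^2g_0(1-zg_0)^{-1}g_0
$$

and (4.4) now yield $\|(1-zG)^{-1}\|\le J^C$ on this set.

Corollary 5 therefore applies on every circle that avoids the zeros of $d_0$. By the maximum principle, $\det(1-zP)=d(1/J,z)+O(J^{-\infty})$ on every disc. Taylor's formula in $\epsilon$ proves Theorem 2(a).

### B. Eigenvalues near the unit circle

By (4.1) there is a $\theta<1$ such that the only zeros of $d_0$ in $|z|\le1/\theta$ are those of $\prod_i(1-z^{q_i})$. Denote their inverses, with multiplicity, by $\omega_1,\dots,\omega_r$.

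By Hurwitz's theorem, $P$ has exactly $r$ eigenvalues $\lambda_i$ of modulus at least $\theta$, and they can be numbered so that $\lambda_i\to\omega_i$. If $r=1$, trace preservation gives $\lambda_1=1$. In general we claim

$$
|\lambda_i-\omega_i|\le e^{-cJ}. \tag{4.8}
$$

Write $\|\cdot\|_1$ for the trace norm of spin matrices. It is equivalent to the Hilbert–Schmidt norm up to a factor $\sqrt{2J}$. Appendix C constructs states $\rho_1,\dots,\rho_r$ and orthogonal projectors $E_1,\dots,E_r$ with

$$
\|(P^q-1)\rho_i\|_1\le e^{-cJ},\qquad{\rm tr}\,E_{i'}\rho_i=\delta_{ii'}+o(1). \tag{4.9}
$$

Let $\Pi_0$ be the spectral projector of $P$ for $\lambda_1,\dots,\lambda_r$. On $|\zeta|=\theta$ the resolvent of $P$ is polynomially bounded in $J$, by Section IV A and Corollary 5. Hence $\Pi_0$ is polynomially bounded, and

$$
(1-\Pi_0)\rho_i=\frac1{2\pi i}\oint_{|\zeta|=\theta}\frac{(\zeta-P)^{-1}}{\zeta^q-1}\,(P^q-1)\rho_i\,d\zeta
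$$

is exponentially small.

By (4.9), the $\Pi_0\rho_i$ form a basis of the range of $\Pi_0$ with uniformly bounded coordinate functionals. In this basis the matrix of $P^q-1$ is exponentially small. So are its eigenvalues $\lambda_i^q-1$, which proves (4.8).

### C. The $N$-th trace

Put $d_J(z)=\det(1-zP)$. The residue theorem gives, for every $N\geq1$,

$$
{\rm tr}P^N=\sum_{i=1}^r\lambda_i^N-\frac1{2\pi i}\oint_{|z|=1/\theta}z^{-N}\frac{d_J'(z)}{d_J(z)}\,dz . \tag{4.10}
$$

The same identity holds for $t_0(N)$, with $\omega_i$ and $d_0$ in place of $\lambda_i$ and $d_J$.

On the contour, $d_J'/d_J$ has a uniform expansion in $1/J$ that does not involve $N$. Each of its terms, and the remainder, acquires a factor $O(\theta^N)$ on integration. Since $|\lambda_i|\le1$, we also have $|\lambda_i^N-\omega_i^N|\le N|\lambda_i-\omega_i|$.

With (4.8) this gives (4.2). The coefficients agree with those of (3.1), because asymptotic expansions are unique. Theorem 2 is proved. ∎

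## V. Evaluation for the dissipative kicked top

The map of [4] is $P\rho=D(F\rho F^\dagger)$, with

$$
F=e^{-ikJ_z^2/2J}e^{-i\beta J_y}.
$$

Here $D$ is generated by the single jump operator $\hat L=\hat s_x-i\hat s_y$ acting for a time $\tau>0$. After a rescaling of time this has the form (2.1). During the damping, (2.2) conserves the azimuth and gives $\dot x_3=-(1-x_3^2)$.

### A. The decoherence conditions

The differential of $L=x_1-ix_2$ has a kernel only on the equator. A damped trajectory crosses the equator at most once, so (D1) holds.

Suppose that two distinct trajectories have the same $L$ throughout a damping step. Then they have opposite $x_3$ throughout, and the equation of motion forces them to be the two poles. If $0<\beta<\pi$, the next kick moves them off the poles. Thus (D2), and with it Theorem 1, holds for all $k$, all $\tau>0$ and all $0<\beta<\pi$.

Condition (D2) cannot be dropped. For $\beta=k=0$, the map $P$ is triangular in the basis $|m\rangle\langle m'|$, and

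$$
{\rm tr}P=\Big(\sum_{m=-j}^je^{-\tau(j+m)(j-m+1)/2J}\Big)^2\longrightarrow\frac{(1+e^{-\tau})^2}{(1-e^{-\tau})^2}.
$$

The orbit sum is $(1+e^{-2\tau})/(1-e^{-\tau})^2$. The difference comes from coherences between the poles.

### B. Periodic points and traces

Let $0<\beta<\pi$ and $k=0$. In the stereographic coordinate $u=\tan(\Theta/2)e^{i\phi}$,

$$
f(u)=e^\tau\frac{u+\tan(\beta/2)}{1-u\tan(\beta/2)} .
$$

This Möbius map has normalized trace $2\cosh\frac\tau2\cos\frac\beta2$. It is parabolic at the critical damping $\tau_c$ of [4], given by $\sinh\frac{\tau_c}2=\tan\frac\beta2$.

For $\tau>\tau_c$, a regime excluded in [4], $\mathcal R$ consists of a sink and a source. Their multipliers are $e^{\mp\sigma}$, where $\cosh\frac\sigma2=\cosh\frac\tau2\cos\frac\beta2$. Theorem 2 gives, for all $N$,

$$
{\rm tr}P^N=\frac{\cosh N\sigma}{\cosh N\sigma-1}+O\Big(\frac{\theta^N}J\Big),\qquad
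d_0(z)=(1-z)\prod_{n\ge1}(1-ze^{-n\sigma})^{2n}. \tag{5.1}
$$

Theorem 2 also applies, with $r=1$, for any torsion $k$ once $\tau$ is large. To see this, let $f_0$ be the classical kick. Choose small closed discs $B_S,B_N$ about the south and north poles with $f_0(B_S)\cap B_N=\emptyset$. For large $\tau$, the map $f$ contracts the complement of $f_0^{-1}(B_N)$ into $B_S$. Likewise $f^{-1}$ contracts the complement of $B_S$ into $f_0^{-1}(B_N)$. So $\mathcal R$ again consists of a sink and a source. This proves the agreement for all $N$ at strong damping that was observed in [5].

### C. The critical damping

At $k=0$ and $\tau=\tau_c$ the orbit sum diverges, and we use (3.2). The only fixed point is $u_*=-e^{\tau/2}$, and

$$
f(u)-u=\frac{\sinh\frac\tau2\,(u-u_*)^2}{1-u\sinh\frac\tau2}.
$$

In the complex coordinate $w=2(u-u_*)/(1+e^\tau)$, which is isometric at the fixed point, $f^N(w)=w+Naw^2+O(w^3)$ with $a=\sinh\frac\tau2$.

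During the damping, this orbit has $x_3=-\tanh s$ for $|s|\le\tau/2$. Covectors are scaled by $\cosh s/\cosh\frac\tau2$. The differential $dL$ is real on the meridional unit vector, with modulus $|\tanh s|$. On the azimuthal unit vector it is imaginary, with modulus $1$. Hence

$$
\Sigma_N=N\,{\rm diag}(\Sigma_+,\Sigma_-),\qquad\Sigma_\pm=\frac{\sinh\tau\pm\tau}{2\cosh^2(\tau/2)} .
$$

Scale $w$ by $J^{-1/4}$ in (3.2) and use dominated convergence. In polar coordinates for $w^2$, the radial integral is Gaussian and leaves

$$
I_N\sim\frac{\sqrt{\pi J/8}}{aN^{3/2}}\int_0^{2\pi}\frac{d\alpha}{2\pi\sqrt{\Sigma_-\cos^2\alpha+\Sigma_+\sin^2\alpha}} .
$$

Gauss's formula for the arithmetic–geometric mean then gives, for fixed $N$ and $J\to\infty$,

$$
{\rm tr}P^N\sim\frac{\sqrt{\pi J}}{2N^{3/2}\tanh\frac{\tau_c}2\;{\rm AGM}\big(\sqrt{\sinh\tau_c+\tau_c},\sqrt{\sinh\tau_c-\tau_c}\big)} . \tag{5.2}
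$$

### D. Chaotic tops

Other choices of $H$ and $L$ realize every hyperbolic dynamics on the sphere. For real polynomials $g_a(t,x)$, $a=1,2,3$, take

$$
H=\tfrac12\sum_ag_ax_a,\qquad L_a=x_a+\tfrac i2g_a .
$$

Then $\mathfrak a=\sum_ag_a\,dx_a$, and (D1) and (D2) hold because ${\rm Re}\,L_a=x_a$.

Such one-forms approximate every smooth time-dependent one-form. Every orientation-preserving diffeomorphism of $S^2$ is the time-one map of a time-dependent vector field, so it is a $C^1$ limit of these classical maps. Under (H), the dynamics on $\mathcal R$ persists under small perturbations [15]. Smale's horseshoe and Plykin's strange attractor [18] therefore occur among the maps of Theorem 2, both with $r=1$.

## VI. Conclusion

For every top that satisfies (D1) and (D2), the trace formula of [4] holds with a complete expansion in $1/J$ at nondegenerate fixed points. At bifurcations it is replaced by (3.2).

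For hyperbolic maps the expansion stays valid for exponentially long times, and for all times if there is a single mixing attractor. The spectral determinant converges to its classical counterpart. Consequently the eigenvalues of $P$ outside any fixed disc about zero converge, with multiplicity, to the inverse zeros of $d_0$, provided none of these lies on the boundary of the disc.

Uniformity in $N$ requires a hypothesis such as (H). For $k=0$ and $\tau<\tau_c$ the fixed points are elliptic, and the orbit sum is unbounded in $N$ or infinite, while $|{\rm tr}P^N|\le4J^2$. For such maps, and for nonhyperbolic strange attractors, we have proved only the fixed-$N$ statements. Damping that vanishes as $J\to\infty$ is not covered.

## Appendix A: The weighted estimate

Put $\ell=-ix\times\nabla$, where $\nabla$ is the tangential gradient. Then

$$
J_a|x\rangle\langle x|=\big(jx_a+\tfrac12\nabla_a-\tfrac12\ell_a\big)|x\rangle\langle x| .
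$$

Identities of this type go back to [19]. For $j=\frac12$ it follows from the Pauli algebra, and for general $j$ from the product rule for tensor powers. Multiplication from the right reverses the sign of $\ell_a$.

Integrate by parts against $b\,e^{J\varphi}$, with $b$ smooth. Multiplying the projector by $\hat s_a$ from the left or right then replaces $b$ by

$$
\big(x_a-\tfrac12\nabla_a\varphi\mp\tfrac i2(x\times\nabla\varphi)_a\big)b+\epsilon b' ,
$$

where $b'$ involves only $b$ and its first derivatives. This rule can be iterated for polynomials.

Apply it to $|\langle x|\rho|y\rangle|^2={\rm tr}\big(\rho^\dagger|x\rangle\langle x|\rho|y\rangle\langle y|\big)$. We obtain

$$
\frac d{dt}\|\rho\|^2_\varphi=\Big(\frac J{2\pi}\Big)^2\iint|\langle x|\rho|y\rangle|^2e^{J\varphi}\Big(J\big[\partial_t\varphi+2{\rm Re}\,\lambda(x+\zeta,y+\zeta')\big]+O(1)\Big)dx\,dy . \tag{A1}
$$

Here $\zeta=\frac12(-\nabla_x\varphi+ix\times\nabla_x\varphi)$ and $\zeta'=\frac12(-\nabla_y\varphi-iy\times\nabla_y\varphi)$. The function $\lambda$ is the polynomial continuation of

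$$
\lambda(x,y)=-iH(x)+iH(y)+\sum_L\Big(L(x)\overline{L(y)}-\tfrac12|L(x)|^2-\tfrac12|L(y)|^2\Big). \tag{A2}
$$

Put $e^2=\sum_L|L(x)-L(y)|^2$. At real points,

$$
2{\rm Re}\,\lambda=-e^2,\qquad d_x\lambda=-i\mathfrak a_x+O(e),\qquad d_y\lambda=i\mathfrak a_y+O(e).
$$

By Taylor's formula and (2.2), the square bracket in (A1) is at most

$$
(\partial_t+v_x\cdot\nabla_x+v_y\cdot\nabla_y)\varphi-\tfrac12e^2+C|d\varphi|^2 .
$$

Now take $\varphi=\kappa\exp(-t)\,w_t$. The first term equals $\kappa\exp(-t)(e^2-w_t)$. Since $w_t\ge0$ has bounded second derivatives, $|dw_t|^2\le Cw_t$. The bracket is therefore nonpositive for small $\kappa$, and Gronwall's inequality proves Lemma 1. ∎

## Appendix B: Expansion of the generator

We use the spherical tensor representation [20]; for its use with spin Lindbladians see [21]. It sends $[J_a,\cdot\,]$ to $\ell_a$. Put $X_a\rho=\frac12(\hat s_a\rho+\rho\hat s_a)$. The Casimir relation gives

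$$
X\cdot\ell=0,\qquad X^2=1-\tfrac14\epsilon^2(l^2+l+1).
$$

By the Wigner–Eckart theorem and the first relation, $X_a$ connects only neighboring multiplets. Its blocks between $l-1$ and $l$ are those of $x_a$ times a constant $\gamma_l$. We fix the phases of the identification so that $\gamma_l\ge0$. The second relation then reads

$$
(l+1)\gamma_{l+1}^2+l\gamma_l^2=(2l+1)\big(1-\tfrac14\epsilon^2(l^2+l+1)\big).
$$

Its unique solution is $\gamma_l=(1-\epsilon^2l^2/4)^{1/2}$. We put $\gamma_l=0$ for $l\ge2J$.

Multiplying these blocks of $x_a$ by $l^{2n}$ gives $(\frac12{\rm ad}\,\Delta)^{2n}x_a$. This is a differential operator of order $2n$ with principal symbol $|\xi|^{2n}x_a$. For all $l$, Taylor's remainder of order $m$ for $\gamma_l$ is $O((\epsilon l)^m)$. Cutting off at $l\le2j$ produces an error of the same kind.

Left and right multiplication by $\hat s_a$ are $X_a\pm\frac\epsilon2\ell_a$, cut off at $l\le2j$. Hence they have expansions

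$$
\sum_{n<m}\epsilon^n\mathcal E_n+O(\epsilon^m)_{H^{s+m}\to H^s}\qquad(m\ge0,\ s\in\mathbb R),
$$

with differential operators $\mathcal E_n$ of order at most $n$. The symbols of order $n$ are the Taylor coefficients in $\xi$ of

$$
x^\pm=(1-|\xi|^2/4)^{1/2}x\pm\tfrac12x\times\xi .
$$

Expansions of this form are preserved under products. So $\epsilon\mathcal L$ has one, and its top-order symbols are generated by $\lambda(x^+,x^-)$. The constant term vanishes because $\lambda(x,x)=0$. This gives the estimate in Lemma 3.

Reversing $\xi$ exchanges $x^+$ and $x^-$ and conjugates $\lambda$. The even part of $\lambda(x^+,x^-)$ is thus $-\frac12\sum_L|L(x^+)-L(x^-)|^2$. Its quadratic term is the stated symbol of $D_1$.

Finally,

$$
\mathcal L^\dagger u=iJ[\hat H,u]+\frac J2\sum_L\big(\hat L^\dagger[u,\hat L]+[\hat L^\dagger,u]\hat L\big).
$$

By the product rule, $J[\hat H,\cdot\,]$ has leading term $\sum_a(\partial_aH)\ell_a$, and likewise for $\hat L$ and $\hat L^\dagger$. Substitution gives $D_0^\dagger=v\cdot\nabla$. ∎

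## Appendix C: States trapped near an attractor

The $r$ mixing components of the attractors have open neighborhoods $U_i$ with disjoint closures and $f^q(\overline{U_i})\subset U_i$. For one of them, called $U$, put

$$
T=\frac J{2\pi}\int_U|x\rangle\langle x|\,dx .
$$

Let $E$ be the spectral projector of $T$ for eigenvalues at least $\frac12$. Then $E=TS=ST$ with $\|S\|\le2$, and $1-E\le2(1-T)$. Together with $|\langle x|y\rangle|^2\le e^{-j|x-y|^2/2}$, these relations show that the following are exponentially small in $J$:

- $E|x\rangle$, for $x$ at a fixed positive distance from $U$;
- $(1-E)|x\rangle$, for $x$ in a fixed compact subset of $U$;
- $E_iE_{i'}$, for $i\ne i'$.

Choose an open $U^+\supset\overline U$ with $f^q(\overline{U^+})\subset U$. Take a smooth $a\ge0$ that vanishes near $\overline U$ and is at least $1$ outside $U^+$. Put $\psi(x,y)=a(x)+a(y)$.

If $\rho=E\rho E$ and $\|\rho\|_1\le1$, the first property gives $\|\rho\|_{\kappa\psi}\le C$ for small $\kappa$. By Lemma 1, $\langle x|P^q\rho|y\rangle$ is exponentially small in $L^2$ outside $f^q(U^+)\times f^q(U^+)$. Expanding $P^q\rho$ in coherent states and using the second property, we find

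$$
\|P^q\rho-E(P^q\rho)E\|_1\le e^{-cJ}.
$$

Both $P$ and $\rho\mapsto E\rho E$ contract the trace norm. Take a state $\sigma=E\sigma E$, which exists by the second property. By induction, $P^{qp}\sigma$ is within $pe^{-cJ}$ in trace norm of a matrix supported in the range of $E$.

With $n=\lfloor e^{cJ/2}\rfloor$, put

$$
\rho_U=\frac1n\sum_{p<n}P^{qp}\sigma .
$$

Then $\|(P^q-1)\rho_U\|_1\le2/n$. Moreover $\rho_U$ is within $o(1)$ of a matrix supported in the range of $E$. With the third property this proves (4.9), after decreasing $c$. ∎
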